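\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\um}{\underline m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Leading terms for Liouville systems]{The possible leading terms of Liouville systems at critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bubbling solutions of a Liouville system on a closed surface when the parameter $\rho$ approaches a critical hypersurface $\Gamma_N=\{\Lambda=0\}$ non-tangentially. Let $L$ be the height of the bubbles. For real analytic data we prove a dichotomy, valid on both sides of $\Gamma_N$ and without any nondegeneracy assumption. Either $\Lambda(\rho)\sim cL^{-q}$, where $(c,q)$ belongs to a finite set and $q\ge2$ is rational, or $\Lambda(\rho)$ is exponentially small and obeys the formula of Huang and Zhang. For such data the Morse hypothesis can therefore be removed from the known compactness criterion on $\Gamma_N$. Every rational $q\ge 2$ occurs. For $C^\infty$ coefficients the dichotomy fails, even at a fixed parameter.
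\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemann surface of area $1$, let $h_1,\dots,h_n$ be positive functions on $M$, and let $\rho=(\rho_1,\dots,\rho_n)$ have positive entries. We are concerned with the Liouville system
\begin{equation}\label{sys}
\Delta_gu_i+\sum_{j=1}^na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad \int_Mu_i=0,\qquad i=1,\dots,n.
\end{equation}
For $n=1$ this is the mean field equation. For $n>1$ it appears in models of chemotaxis with several species and in Chern--Simons theory. The usual hypotheses on $A=(a_{ij})$ and $A^{-1}=(a^{ij})$ are
\begin{align*}
&(H1)\quad A\text{ is symmetric, nonnegative, irreducible and invertible;}\\
&(H2)\quad a^{ii}\le0,\quad a^{ij}\ge0\ \ (i\ne j),\quad \textstyle\sum_ja^{ij}\ge0\ \text{ for all }i.
\end{align*}
We assume $(H1)$ throughout, and $(H2)$ only where it is stated. Put
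\[
\Lambda_0(\sigma)=4\sum_i\sigma_i-\sigma\cdot A\sigma,\qquad \Lambda(\rho)=\Lambda_0\Big(\frac{\rho}{2\pi N}\Big),\qquad \Gamma_N=\{\rho:\Lambda(\rho)=0\}.
\]
Under $(H1)$ and $(H2)$, Lin and Zhang \cite{LZ2} proved a priori bounds away from the hypersurfaces $\Gamma_N$ and computed the degree. What happens on $\Gamma_N$ is governed by the leading term of $\Lambda(\rho^k)$ along a blowup sequence with $\rho^k\to\rho^*\in\Gamma_N$.

This term was found by Chen and Lin \cite{CL} for $n=1$ and by Lin and Zhang \cite{LZ3} for $N=1$. For $N>1$, Huang and Zhang \cite{HZ} gave a formula that is exponentially small in the height, assuming that the numbers $\rho_i^k-\rho_i^*$ have one sign and are comparable. A balance relation among the coefficients at different blowup points was identified by Gu and Zhang \cite{GZ}. Cheng, Li and Zhang \cite{CLZ1,CLZ2} constructed solutions at nondegenerate balanced configurations and studied their uniqueness.

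The closest work is that of Ahmedou, Fey, Hu and Zhang \cite{AFHZ1}; see also \cite{AFHZ2}. They assume $(H1)$, $(H2)$, and that the reduced functional $F$ in \eqref{F} is a Morse function. For $N>1$ they prove the exponential formula for transversal approach from the side $\Lambda>0$. They also prove that the solutions at $\rho^*$ form a compact set if the coefficient in that formula does not vanish. The Morse hypothesis excludes, for example, every problem with a continuous symmetry that moves the blowup points. Two questions remain:
\begin{itemize}
\item[(1)] \emph{Which leading terms can $\Lambda(\rho^k)$ have, if both sides of $\Gamma_N$ and degenerate configurations are allowed?}
\item[(2)] \emph{Are the exponential formula and the compactness criterion valid without the Morse hypothesis?}
\end{itemize}
Theorems \ref{main} and \ref{mainH2}, our main results, address both questions for real analytic data. Theorem \ref{examples} shows that they are sharp. We allow every approach satisfying
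\begin{equation}\label{nt}
|\rho^k-\rho^*|\le C|\Lambda(\rho^k)|.
\end{equation}
All components of $\nabla\Lambda(\rho^*)$ are negative at a blowup parameter, so \eqref{nt} is weaker than the assumption of \cite{HZ}. It also includes $\rho^k\equiv\rho^*$.

We now fix the notation. Products, exponentials and logarithms of vectors are taken componentwise, and $\one=(1,\dots,1)$. To a vector $\sigma$ we attach $m=A\sigma$, $\nu=m-2\one$ and $\um=\min_im_i$. With $\la\xi,\eta\ra=\xi\cdot A^{-1}\eta$ and $\kappa=\la\one,\one\ra$ we have
\begin{equation}\label{quad}
\Lambda_0(\sigma)=4\kappa-\la\nu,\nu\ra .
\end{equation}
A \emph{bubble} is a radial solution of $-\Delta U=Ae^U$ in $\R^2$ with $U_1(0)=0$ and finite mass $\sigma=\frac1{2\pi}\int e^U$. It is determined by its mass. We denote it by $U^\sigma$, and the set of masses by $\Sigma$. At infinity $U^\sigma=-m\log|y|+\fc(\sigma)+o(1)$. Either $2<\um<4$ or $m=4\one$.

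Let $u^k$ solve \eqref{sys} with data $\rho^k\to\rho^*$ and $h^k$, where $\log h^k$ is bounded in $C^3$ and converges in $C^2$. From now on we mostly omit $k$, and a star denotes the limit as $k\to\infty$. Put $f_i=\rho_ih_ie^{u_i}/\int_M h_ie^{u_i}$. We call $u^k$ an \emph{$N$-bubble sequence} if there are local maximum points $p_1,\dots,p_N$ of $u_1$, with distinct limits $p_t^*$, such that $\eps_t:=f_1(p_t)^{-1/2}\to0$ and, in normalized isothermal coordinates,
\[
\log\big(\eps_t^2f(p_t+\eps_ty)\big)\to U^{\sigma_t^*}\ \text{ in }C^2_{loc}(\R^2),\qquad \rho^*=2\pi\sum_t\sigma_t^* .
\]
By \cite{LZ2}, under $(H2)$ every blowup sequence with $\rho^k\to\rho^*\in\Gamma_N$ has an $N$-bubble subsequence.

Let $\sigma_t=(\sigma_{it})_i$ be the mass of the bubble with initial value $\log(\eps_t^2f(p_t))$. The \emph{heights} are $L_t=-\log\eps_t$. Their harmonic mean is $L$, and $\eps=e^{-L}$. Exponentially small terms are measured by
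\[
\Psi=\sum_t\eps_t^2\int_1^{1/\eps_t}s^{3-\um_t}\,ds .
\]
Let $G$ be the Green function of $-\Delta_g$ with mean zero, and $\gamma=G+\frac1{2\pi}\log\operatorname{dist}$. Put $G^*(p_t,p_s)=G(p_t,p_s)$ for $s\ne t$ and $G^*(p_t,p_t)=\gamma(p_t,p_t)$; here the star is not a limit. Let $\hat m=A\rho^k/(2\pi N)$, $\hat\nu=\hat m-2\one$, $\sigma^*=\rho^*/(2\pi N)$, and
\begin{gather}
Z_t=\log h(p_t)+2\pi\hat m\sum_sG^*(p_t,p_s),\notag\\
F(p)=\sum_t\sigma^*\cdot\log h^*(p_t)+\pi(\sigma^*\cdot A\sigma^*)\sum_{s,t}G^*(p_s,p_t).\label{F}
\end{gather}
The configuration $p^*$ is \emph{balanced} if $Z_s^*-Z_t^*\in\R\nu^*$ for all $s,t$. If $\kappa\neq0$, let $\Pi$ be the $\la\cdot,\cdot\ra$-orthogonal projection onto $\hat\nu^\perp$, and let $\mathfrak m=\max_{s,t}|\Pi(Z_s-Z_t)|$.

The first two theorems are preparatory. They require neither $(H2)$, nor \eqref{nt}, nor analyticity.

\begin{thm}\label{heights}
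For every $N$-bubble sequence, $\rho^*\in\Gamma_N$ and $L_t\asymp L$. If $\kappa\ne0$, then $L_t-L_s=O(1)$, all $\sigma_t^*$ equal $\sigma^*$, $p^*$ is a critical point of $F$, and
\begin{equation}\label{massdiff}
m_t-m_s=L^{-1}\Pi(Z_s-Z_t)+O(\mathfrak mL^{-2}+\Psi).
\end{equation}
\end{thm}

To expand $\Lambda(\rho^k)$, put $\bar w=\int_M\log(f/h)$ and
\begin{gather*}
H_t=\log h(p_t)+2\pi\sum_sm_sG^*(p_t,p_s),\qquad W=h\exp\Big(2\pi\sum_sm_sG(\cdot,p_s)\Big),\\
J_i(r_1,\dots,r_N)=\int_{M\setminus\bigcup_tB(p_t,r_t)}W_i-2\pi\sum_t\frac{e^{H_{it}}r_t^{2-m_{it}}}{m_{it}-2},\qquad R_i=e^{\bar w_i}J_i(\eps_1,\dots,\eps_N),\\
\cA=\frac1{N^2}\sum_{s<t}\la m_s-m_t,m_s-m_t\ra,\qquad \cB=-\frac{\hat\nu\cdot R}{\pi N}.
\end{gather*}
Suppose $\kappa\ne0$ and $p^*$ is balanced. Let $\bar Z^*$ be the mean of the $Z_t^*$, let $\fc^*=\fc(\sigma^*)$, and let $J_i^*$ be $J_i$ formed with the limit data. If $\um^*<4$, set
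\[
\Psi_*=\eps^{\um^*-2},\qquad D(p^*)=-\frac{\um^*-2}{\pi N}\sum_{i:\,m_i^*=\um^*}e^{\fc_i^*-\bar Z_i^*}\lim_{r\to0}J_i^*(r,\dots,r).
\]
If $\um^*=4$, set $\Psi_*=L\eps^2$ and $D(p^*)=-\frac1N\sum_{i,t}e^{\fc_i^*+Z_{it}^*-\bar Z_i^*}b_{it}$, where
\[
b_{it}=\Delta_g\log h^*_i(p_t^*)+8\pi N-2K_g(p_t^*)+\Big|\nabla\log h^*_i(p_t^*)+8\pi\sum_s\nabla_1G^*(p_t^*,p_s^*)\Big|^2
\]
and $K_g$ is the Gauss curvature. Apart from normalizations, $D$ is the coefficient of \cite{HZ}, in the form given in \cite{AFHZ1}.

\begin{thm}\label{twoterm}
For every $N$-bubble sequence,
\begin{equation}\label{AB}
\Lambda(\rho^k)=\cA+\cB+o(\Psi),\qquad \cA=O(L^{-2}),\qquad \cB=O(\Psi).
\end{equation}
If $\kappa\ne0$, then
\begin{equation}\label{Aexp}
\cA=\frac1{N^2L^2}\sum_{s<t}\big\la\Pi(Z_s-Z_t),\Pi(Z_s-Z_t)\big\ra+O(\mathfrak m^2L^{-3}+L\Psi^2).
\end{equation}
If moreover $p^*$ is balanced and $L|\rho^k-\rho^*|\to0$, then $\Psi\asymp\Psi_*$ and $\cB=(D(p^*)+o(1))\Psi_*$.
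\end{thm}

Formula \eqref{AB} does not yet identify a leading term. The quantity $\cA$ could have any size below $L^{-2}$, and it could cancel $\cB$. For analytic data neither happens.

\begin{thm}\label{main}
Let $g$ and $h^k=h$ be real analytic, and fix the limit data $(p_t^*,\sigma_t^*)$. There is a finite set $\mathcal S$ of pairs $(c,q)$, with $c\ne0$ and $q\ge2$ rational, such that every $N$-bubble sequence with these limit data which satisfies \eqref{nt} has a subsequence along which one of the following holds:
\begin{itemize}
\item[(I)] $\Lambda(\rho^k)=(c+o(1))L^{-q}$ for some $(c,q)\in\mathcal S$;
\item[(II)] $\Lambda(\rho^k)=\cB+o(\Psi)$.
\end{itemize}
If $\kappa\ne0$, then $\mathcal S$ can be chosen to depend only on $M,g,A,h,N$ and $\rho^*$.
\end{thm}

Under $(H2)$ this applies to all blowup sequences and takes an explicit form.

\begin{thm}\label{mainH2}
Assume $(H1)$ and $(H2)$, let $g$ and $h$ be real analytic, and let $\rho^*\in\Gamma_N$. There is a finite set $\mathcal S\subset(-\infty,0)\times(\mathbb Q\cap[2,\infty))$ such that every blowup sequence with $\rho^k\to\rho^*$ and \eqref{nt} has a subsequence along which one of the following holds:
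\begin{itemize}
\item[(I)] $\Lambda(\rho^k)=(c+o(1))L^{-q}$ for some $(c,q)\in\mathcal S$;
\item[(II)] $p^*$ is a balanced critical point of $F$, and $\Lambda(\rho^k)=(D(p^*)+o(1))\Psi_*$.
\end{itemize}
In particular, solutions with $\rho^k\equiv\rho^*$ can blow up only at balanced critical points of $F$ at which $D=0$. If there is no such point, the set of solutions at $\rho^*$ is compact in $C^2(M)$.
\end{thm}

Thus the exponential formula holds whenever $\Lambda(\rho^k)\ge0$, and also whenever $\Lambda(\rho^k)$ decays faster than one fixed power of $1/L$. No assumption is made on the critical set of $F$. The last theorem shows that the exponents cannot be restricted further and that analyticity cannot be dropped.

\begin{thm}\label{examples}
Let $M=\R^2/\mathbb Z^2$ and $n=N=2$. In {\rm(a)} and {\rm(b)} let $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which satisfies $(H1)$ and $(H2)$, and let $\rho^*\in\Gamma_2$. In these two parts all $\rho^k$ lie on a fixed line through $\rho^*$ whose direction has positive entries.
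\begin{itemize}
\item[(a)] For every rational $q\ge2$ there are an analytic $h$ and a $2$-bubble sequence with $\Lambda(\rho^k)\sim-\frac1{32}L^{-q}$.
\item[(b)] If $\um^*<4$, there are a $C^\infty$ function $h$ and two $2$-bubble sequences with the same balanced limit $p^*$, at which $D(p^*)>0$. The first has $\Lambda(\rho^k)\sim-\frac1{32}L^{-2}e^{-2\sqrt L}$. The second has $\rho^k\equiv\rho^*$.
\item[(c)] For $A=\left(\begin{smallmatrix}2&3\\3&4\end{smallmatrix}\right)$, where $\kappa=0$, there is a $2$-bubble sequence, with $h^k$ convergent in $C^\infty$, such that $\sigma_1^*\neq\sigma_2^*$ and $\lim L_1/L_2\ne1$.
\end{itemize}
\end{thm}

The solutions in (a) satisfy all the hypotheses of \cite{HZ}, and their local masses differ by an amount of order $L^{-q/2}$. So Theorems 1.2--1.4 of \cite{HZ}, and for $q=2$ also Theorem 1.6, do not hold as stated there. The reason lies in the proof of \cite[Proposition 3.1]{HZ}. An estimate for the dependence of a bubble on its initial value, valid at the scale of the bubble, is used at distance of order one, where it loses a factor $L$. Theorem \ref{mainH2} says that, for analytic data, finitely many power laws are the only exceptions to the leading term found in that paper.

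Two matters are left open. If $D(p^*)=0$ in case (II), we obtain $\Lambda(\rho^k)=o(\Psi_*)$ but do not identify the next term. Without $(H2)$ there may also be blowup in which some components are lost, and we do not treat it.

The main difficulty is that, without the Morse hypothesis, nothing controls the speed at which $p$ tends to $p^*$, whereas $\cA$ has to be compared with an exponentially small quantity. We do not estimate $p-p^*$. Instead we show that the parameters of the solution form an almost critical point of a subanalytic function $\cF(\cdot,\tau)$ with $\tau=1/L$, and that $\cA$ is essentially $-\frac2N\tau^2\partial_\tau\cF$. At such points $\partial_\tau\cF$ has only finitely many possible asymptotics. This last step is in the spirit of the finiteness theorem for characteristic exponents of Kurdyka, Mostowski and Parusi\'nski \cite{KMP}. Comparing the solution with a different bubble at each point goes back to \cite{LZ1,LZ3}. The use of the variance of the local masses, which is our $\cA$, also appears in \cite{AFHZ1}.

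Section 2 contains the approximation near the blowup points. Theorems \ref{heights} and \ref{twoterm} are proved in Section 3, the main theorems in Section 4, and Theorem \ref{examples} in Section 5.

\section{Approximation near the blowup points}

We use two known facts, both valid under $(H1)$.
\begin{itemize}
\item[(E1)] (\cite{CSW}; see \cite[Theorems A and B]{LZ1}.) Every finite mass solution of $-\Delta U=Ae^U$ in $\R^2$ is radial about some point and has $m_i>2$ for all $i$. The set $\Sigma$ consists of the $\sigma>0$ with $\Lambda_0(\sigma)=0$ for which the same expression, formed with any nonempty proper subset of the indices, is positive.
\item[(E2)] (\cite[Theorem 1.1 and Section 3]{LZ1}.) A bubble is determined by its mass, and the map $(U_2(0),\dots,U_n(0))\mapsto\sigma$ has rank $n-1$.
\end{itemize}
The identity $\Lambda_0(\sigma)=\sum_i\sigma_i(4-m_i)=0$ gives $\um\le4$, with equality only if $m=4\one$. We write $[y]=1+|y|$. Throughout, $\nu_0\in(0,1)$ is a fixed number below all components $\nu_i$ of the bubbles under consideration.

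\begin{lem}\label{radial}
The initial values of bubbles form an open set, the function $\fc$ is analytic on $\Sigma$, and the form $\fc\cdot d\sigma$ is closed on $\Sigma$. Locally uniformly in $\sigma$,
\begin{equation}\label{asym}
U^\sigma=-m\log r+\fc(\sigma)+O(r^{-\nu_0}),\qquad r=|y|\ge1.
\end{equation}
\end{lem}

\begin{proof}
Consider the equation $U(r)=U(0)-A\int_0^rs\log(r/s)e^{U}ds$ in the space with norm $\sup|U|/\log(2+r)$. Near a bubble, $U\mapsto e^U$ is analytic with values in the space with norm $\sup[r]^{2+\nu_0}|\cdot|$. The linearized operator is the identity plus a compact operator, and it is injective by uniqueness for the initial value problem. By the implicit function theorem, $U$, $\sigma=\int_0^\infty se^Uds$ and $\fc=U(0)+A\int_0^\infty s\log s\,e^Uds$ depend analytically on $U(0)$. By (E2), $\fc$ is analytic in $\sigma$. The identity
\[
U=-m\log r+\fc-A\int_r^\infty s\log(s/r)e^Uds
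\]
gives \eqref{asym}, and it may be differentiated in $r$ and in the parameters. Let $\partial_a,\partial_b$ be derivatives along $\Sigma$. The linearized equation shows that $r(\la\partial_aU',\partial_bU\ra-\la\partial_aU,\partial_bU'\ra)$ is constant, hence zero. Letting $r\to\infty$ gives $\partial_a\sigma\cdot\partial_b\fc=\partial_b\sigma\cdot\partial_a\fc$.
\end{proof}

Let $X_\alpha$, $0<\alpha<1$, be the space of continuous maps $\R^2\to\R^n$ with finite norm $\|\phi\|_\alpha=\sup[y]^{-\alpha}|\phi|$, and put
\[
\cG\Theta(y)=\frac1{2\pi}\int_{\R^2}\log\frac{|\eta|}{|y-\eta|}\,\Theta(\eta)\,d\eta .
\]
Splitting the integral at $|\eta|=|y|/2$ and $|\eta|=2|y|$, we see that for $\beta<1$ and $\beta'>\max(\beta,0)$,
\begin{equation}\label{pot}
|\Theta|\le[y]^{\beta-2}\quad\Longrightarrow\quad|\cG\Theta|\le C[y]^{\beta'}\ \text{ and $\cG\Theta$ is bounded in }C^{1,1/2}_{loc}.
\end{equation}
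So for a bubble $U$ the operator $\cK\phi=A\cG(e^U\phi)$ is compact on $X_\alpha$. The next lemma is a version of \cite[Theorem 2.1]{LZ3}. We include a proof because we need $\alpha$ close to $1$.

\begin{lem}\label{kernel}
The kernel of $I-\cK$ in $X_\alpha$ is spanned by $\partial_1U$ and $\partial_2U$. An element of the kernel with $\nabla\phi_1(0)=0$ is zero.
\end{lem}

\begin{proof}
The functions $\partial_lU$ lie in the kernel, and $D^2U_1(0)$ is invertible. So it suffices to prove the second statement. The circular mean of $\phi$ solves a homogeneous Volterra equation and vanishes. A Fourier coefficient $\phi^l$ of order $l\ge1$ satisfies $\phi^l=AT_l(e^U\phi^l)$, where
\[
T_l\Theta(r)=\frac1{2l}\int_0^\infty\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^l\Theta(s)\,s\,ds .
\]
The positive vector $z=-U'$ satisfies $z=AT_1(e^Uz)$. We have
\[
|\phi^l|\le AT_l(e^U|\phi^l|)\le AT_1(e^U|\phi^l|).
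\]
Integrate against $e^Uz\,r\,dr$ and sum the components. By symmetry the two ends give the same finite number, so equality holds throughout. For $l\ge2$ this forces $\phi^l=0$. For $l=1$ we get $|\phi^1|=AT_1(e^U|\phi^1|)$. If $\phi^1\neq0$, irreducibility shows that every component of $|\phi^1|$ has positive slope at $0$. This contradicts $\nabla\phi_1(0)=0$.
\end{proof}

The main result of this section is the following.

\begin{prop}\label{reduced}
For every $N$-bubble sequence, $L_t\asymp L$, $R=O(\Psi)$, and
\begin{gather}
\fc(\sigma_t)-L_t\nu_t=\bar w+H_t+O(\Psi'),\label{match}\\
\sum_i\sigma_{it}\Big(\nabla\log h_i(p_t)+2\pi\sum_sm_{is}\nabla_1G^*(p_t,p_s)\Big)=O(\Psi),\label{pos}\\
\rho^k=2\pi\sum_t\sigma_t+R+O(\cE).\label{mass}
\end{gather}
Here $\Psi'=\Psi$ if all $\um_t^*<4$, and $\Psi'=L\Psi$ otherwise. Also $\cE=\max_t\eps_t^2+\Psi^{1+\vartheta}$ for some $\vartheta>0$, and $\cE=o(\Psi)$.
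\end{prop}

\begin{proof}
Since $\um_t\le4$, the $t$-th term $\Psi_t$ of $\Psi$ dominates both $L_t\eps_t^2$ and $\eps_t^{\um_t-2}$. If $\um_t^*<4$, then $\Psi_t\asymp\eps_t^{\um_t-2}$. In particular $\cE=o(\Psi)$.

\emph{Step 1: decomposition and decay.} Use isothermal coordinates $x$ centered at $p_t$, with $g=e^\varphi|dx|^2$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Then $\Delta\varphi(0)=-2K_g(p_t)$, and the distance to $p_t$ is $|x|(1+O(|x|^2))$. Moreover $G(x,\eta)=-\frac1{2\pi}\log|x-\eta|+\gamma_t(x,\eta)$, where $\gamma_t$ is smooth and agrees with $\gamma$ to first order at the origin. Fix $\delta<1/4$ such that the coordinate disks $B_{4\delta}$ are disjoint. Let $\chi=\chi_t$ be a radial cutoff, equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. Put $\mu_t=\chi fe^\varphi$, $\omega=(1-\sum_t\chi_t)f$, and
\begin{gather}
\Omega_t=\log h+\varphi+A\Big(\int\gamma_t(\cdot,\eta)\mu_t\,d\eta+\sum_{s\ne t}\int G(\cdot,\eta)\mu_s\,d\eta+\int_MG(\cdot,\eta)\omega\,dV_g\Big),\label{Omega}\\
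\psi=\Omega_t-\Omega_t(0),\qquad v(x)=\bar w+\Omega_t(0)-\frac A{2\pi}\int\log|x-\eta|\,\mu_t\,d\eta .\notag
\end{gather}
Green's formula for $w=\log(f/h)$ gives $\mu_t=\chi e^{\psi+v}$.

If $-\Delta\xi=Ae^\xi+O(1)$ in $B_1$ and $\int e^\xi$ is small, then $\xi\le C$ in $B_{1/2}$. Indeed, the part of $\xi$ with zero boundary values is bounded below and has its exponential in $L^2$ by \cite{BM}. The harmonic part then has an integrable exponential, so it is locally bounded above, and elliptic regularity applies. The mass of $f$ outside $\bigcup_tB(p_t,R_0\eps_t)$ is small for large $R_0$ and $k$. By rescaling we get
\[
\operatorname{dist}(x,\{p_1,\dots,p_N\})^2f(x)\le C\quad\text{on }M.
\]
Hence $w-\bar w$ is bounded in $C^1$ away from the points $p_t$, and $\|\omega\|_{C^1}\le C\min(1,\max_ie^{\bar w_i})$. It follows that $\Omega_t$ is bounded in $C^2(B_{2\delta})$ and in $C^3(B_{\delta/2})$.

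Pass to $y=x/\eps_t$, keeping the names $\chi$ and $\psi$. Put $\hat v=v-2L_t$ and $\hat\mu=\chi e^{\psi+\hat v}$. Then $\hat v=\hat v(0)+A\cG\hat\mu$. Choose $R_0$ so that all components of $\frac A{2\pi}\int_{B_{R_0}}\hat\mu$ exceed $2+\nu_0$, and let $|y|\ge2R_0$. The disk $B_{R_0}$ contributes at most $-(2+\nu_0)\log|y|+C$ to $\hat v(y)$. The disk $|\eta-y|<|y|/2$ contributes $O(1)$, since $\hat\mu\le C|y|^{-2}$ there. Elsewhere the logarithm in $\cG$ is at most $\log3$. Thus $e^{\hat v}\le C[y]^{-2-\nu_0}$.

\emph{Step 2: first order estimate.} Let $U=U^{\sigma_t}$, $\phi=\hat v-U$ and $\alpha=1-\nu_0/2$. Then $\phi\in X_\alpha$ and $\phi(0)=0$. Also $\nabla\phi_1(0)=O(\eps_t)$, because $p_t$ is a critical point of $u_1$. We have
\[
\phi=A\cG(\Theta\phi)+A\cG\big((\chi e^\psi-1)e^U\big),\qquad \Theta=\chi e^\psi\int_0^1e^{U+s\phi}ds .
\]
Here $0\le\Theta\le C[y]^{-2-\nu_0}$, and $\Theta\to\exp U^{\sigma_t^*}$ locally uniformly. Since $|\chi e^\psi-1|\le C\eps_t|y|$, the last term is $O(\eps_t)$ in $X_\alpha$ and in $C^1_{loc}$, by \eqref{pot}. Suppose $\|\phi\|_\alpha/\eps_t\to\infty$ along a subsequence. By \eqref{pot}, $\phi/\|\phi\|_\alpha$ subconverges in $X_\alpha\cap C^1_{loc}$, and its limit contradicts Lemma \ref{kernel}. Therefore $|\phi|\le C\eps_t[y]^\alpha$. In particular $\phi\to0$ uniformly on the support of $\chi$, and
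\begin{equation}\label{dens}
\hat\mu-e^U=e^U\big(\chi e^\psi-1+\chi\phi+O(\chi\eps_t^2[y]^{1+\alpha})\big).
\end{equation}

\emph{Step 3: circular means.} In this step a bar denotes the circular mean. Since $|\overline{\chi e^\psi}-1|\le C\min(1,\eps_t^2|y|^2)$,
\[
\bar\phi(r)=-A\int_0^rs\log(r/s)\,e^U\big(\chi\bar\phi+O(\eps_t^2[s]^2)\big)\,ds .
\]
So $\Phi(r)=\sup_{s\le r}[s]^{-1-\alpha}|\bar\phi(s)|$ satisfies
\[
\Phi(r)\le C\eps_t^2+C\int_0^rs\big(1+\log^+\tfrac1s\big)[s]^{-2-\nu_0}\Phi(s)\,ds .
\]
Gronwall's inequality gives $|\bar\phi|\le C\eps_t^2[y]^{1+\alpha}$. By \eqref{dens} and \eqref{asym},
\begin{equation}\label{mean}
\overline{\hat\mu}-e^U=e^U\big(\overline{\chi e^\psi}-1\big)+O\big(\chi\eps_t^2[y]^{1+\alpha-\um_t}\big)=O\big(\min(1,\eps_t^2[y]^2)[y]^{-\um_t}\big).
\end{equation}
The integral of the last bound is $O(\Psi_t)$. The integral of the first error term is $O(\eps_t^2)$ if $\um_t^*=4$, and is $O(L_t\eps_t^2+\eps_t^{\um_t-1-\alpha})$ otherwise. In both cases it is $O(\cE)$.

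\emph{Step 4: proof of \eqref{match} and \eqref{pos}.} By \eqref{mean}, $\int\mu_t=2\pi\sigma_t+O(\Psi)$. Since $|\psi+\phi|\le C\eps_t[y]$ on the support of $\chi$, and $\chi e^U$ is radial, $\int x\,\mu_t\,dx=O(\Psi)$. Also $\int|x|^2\mu_t\,dx=O(\Psi)$, and $e^v\le C\Psi$ for $\delta/2\le|x|\le2\delta$. Hence
\begin{equation}\label{moment}
\int\zeta\mu_t\,dx=2\pi\sigma_t\zeta(0)+O(\Psi)\quad\text{for $\zeta$ bounded in }C^2(B_{\delta/2})\cap L^1(B_{2\delta}).
\end{equation}
Compare the potential representations of $v$ and of $U(x/\eps_t)+2L_t$ at $x=0$, where these functions agree. This gives
\[
\bar w+\Omega_t(0)-\big(\fc(\sigma_t)-L_t\nu_t\big)=\frac A{2\pi}\int\log|\eps_ty|\,(\hat\mu-e^U)\,dy .
\]
By \eqref{mean} the right side is $O(L_t\Psi_t)$, and it is $O(\Psi_t)$ if $\um_t^*<4$. So $\bar w=-L_t\nu_t+O(1)$. This shows that $L_t\asymp L$ and $e^{\bar w}=O(\Psi)$. Inserting \eqref{moment} in \eqref{Omega} and in Green's formula, we obtain
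\begin{equation}\label{Omega0}
\|\Omega_t-\Omega_t^0\|_{C^2(B_{2\delta})}=O(\Psi),\qquad \omega=\Big(1-\sum_t\chi_t\Big)e^{\bar w}W(1+O(\Psi)),
\end{equation}
where $\Omega_{it}^0=\log(|x|^{m_{it}}W_ie^\varphi)$. As $\Omega_t^0(0)=H_t$, \eqref{match} follows.

The symmetry of $A$ gives $\sum_i\int\mu_{it}\nabla v_i=0$. Since $\int\nabla\mu_{it}=0$,
\[
\sum_i\int\big(\mu_{it}\nabla\psi_i+e^{\psi_i+v_i}\nabla\chi\big)dx=0.
\]
Now \eqref{pos} follows from \eqref{moment} and \eqref{Omega0}.

\emph{Step 5: proof of \eqref{mass}.} By \eqref{mean}, $\int\mu_t=2\pi\sigma_t+\int(\chi e^\psi-1)e^Udy+O(\cE)$. In the last integral we discard the disk $|y|<1$ and replace $U$ by the main part of \eqref{asym}. Taking circular means first, we see that the error is at most
\[
C\eps_t^2+C\int_1^\infty\min(1,\eps_t^2s^2)s^{1-\um_t-\nu_0}ds=O(\cE).
\]
Next we replace $\psi$ by $\Omega_t^0-H_t$, and $\fc(\sigma_t)-L_t\nu_t$ by $\bar w+H_t$. By \eqref{Omega0} and \eqref{match} this costs $O(L\Psi^2)$. Since $\rho^k=\sum_t\int\mu_t+\int_M\omega$, the $i$-th component of $\rho^k-2\pi\sum_t\sigma_t$ equals, up to $O(\cE)$,
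\begin{equation}\label{Rrep}
\sum_te^{\bar w_i+H_{it}}\int_{|x|>\eps_t}\frac{\chi e^{\Omega^0_{it}-H_{it}}-1}{|x|^{m_{it}}}\,dx+e^{\bar w_i}\int_M\Big(1-\sum_t\chi_t\Big)W_i .
\end{equation}
This is $O(\Psi)$. It is exactly $R_i$ with coordinate disks in place of geodesic disks, and that change costs $O(\max_t\eps_t^2)$.
\end{proof}

\section{Heights and local masses}

Let $\bar\nu=\frac1N\sum_t\nu_t$, and put
\begin{equation}\label{vars}
\tau=1/L,\qquad \theta_t=L/L_t,\qquad B_t=L(\nu_t-\theta_t\bar\nu).
\end{equation}
Then $\sum_t\theta_t=N$ and $\sum_tB_t=0$. By \eqref{match}, $\nu_t=\tau\theta_t(-\bar w+O(1))$, so the vectors $B_t$ are bounded. By \eqref{mass}, $\hat\nu=\bar\nu+O(\Psi)$. Since $\la\nu_t,\nu_t\ra=4\kappa$ for every $t$, we have $\cA=4\kappa-\la\bar\nu,\bar\nu\ra$. Expanding $\sum_t\theta_t^{-1}\la\nu_t,\nu_t\ra$ with $\nu_t=\theta_t\bar\nu+\tau B_t$ gives
\begin{equation}\label{Aid}
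N\cA=4\kappa\sum_t(1-\theta_t^{-1})+\tau^2\sum_t\theta_t^{-1}\la B_t,B_t\ra .
\end{equation}

\begin{proof}[Proof of Theorem \ref{heights}]
Pairing $L_t\nu_t-L_s\nu_s=O(1)$ with $L_t\nu_t+L_s\nu_s$ gives $4\kappa(L_t^2-L_s^2)=O(L)$. If $\kappa\ne0$, it follows that $L_t-L_s=O(1)$ and $\theta_t=1+O(\tau)$. Since $\sum_t(1-\theta_t^{-1})=-\sum_t(\theta_t-1)^2/\theta_t$, identity \eqref{Aid} shows that $\cA=O(\tau^2)$ for every $\kappa$. In particular $\rho^*\in\Gamma_N$.

Let $\kappa\ne0$. Then $d:=\max_{s,t}|m_s-m_t|=O(\tau)$, so all $\sigma_t^*$ equal $\sigma^*$, and the limit of \eqref{pos} is $\nabla F(p^*)=0$. We have $H_t=Z_t+O(d+\Psi)$, and $\fc(\sigma_t)-\fc(\sigma_s)=O(d)$ by Lemma \ref{radial}. So \eqref{match} yields
\[
L(m_t-m_s)+(L_t-L_s)\hat\nu=Z_s-Z_t+O(d+L\Psi).
\]
Since $\la m_t-m_s,\nu_t+\nu_s\ra=0$, the projection $\Pi$ changes $m_t-m_s$ by $O(d^2+d\Psi)$. Therefore
\[
L(m_t-m_s)=\Pi(Z_s-Z_t)+O(d+L\Psi).
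\]
This gives first $d=O(\mathfrak m/L+\Psi)$ and then \eqref{massdiff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoterm}]
Inserting \eqref{mass} in \eqref{quad} and using $\nabla\Lambda_0=-2\nu$, we get $\Lambda(\rho^k)=\cA+\cB+O(\cE)$. This proves \eqref{AB}. Formula \eqref{Aexp} follows from \eqref{massdiff}, because $\mathfrak m\Psi/L\le\mathfrak m^2L^{-3}+L\Psi^2$.

Under the last set of assumptions $\mathfrak m\to0$, so $L(m_t-m^*)\to0$ and $\Psi\asymp\Psi_*$. The arithmetic mean of the $L_t$ is $L+O(\tau)$. Averaging \eqref{match} over $t$ therefore gives
\[
e^{\bar w_i}=(1+o(1))\,e^{\fc_i^*-\bar Z_i^*}\eps^{m_i^*-2}.
\]
We evaluate $R_i$ by \eqref{Rrep}, taking circular means first. Let $\um^*<4$. If $m_i^*=\um^*$, dominated convergence gives $e^{-\bar w_i}R_i\to\lim_{r\to0}J_i^*(r,\dots,r)$. For the other indices, $R_i=O(L\eps^{m_i^*-2}+L\eps^2)=o(\Psi_*)$. Now let $\um^*=4$. The circular mean of $e^{\Omega_{it}^0-H_{it}}-1$ is $\frac14(b_{it}+o(1))|x|^2+O(|x|^3)$. Hence
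\[
R_i=\frac\pi2\,L\sum_te^{\bar w_i+Z_{it}^*}(b_{it}+o(1)).
\]
In both cases $\cB=(D(p^*)+o(1))\Psi_*$.
\end{proof}

\section{Classification of the leading terms}

We call a set or function \emph{definable} if it is globally subanalytic. This class contains the semialgebraic functions and the restrictions of analytic functions to compact boxes. It is closed under composition, differentiation, Boolean operations and projection. We use three standard properties \cite{vdD,vdDM}:
\begin{itemize}
\item definable sets and maps admit $C^1$ cell decompositions;
\item a definable surjection has a definable section;
\item a definable function of one variable $\tau$ is given, for small $\tau>0$, by a convergent series in a fractional power of $\tau$ with finitely many negative exponents.
\end{itemize}

\begin{lem}\label{tame}
Let $\mathcal X\subset\R^d$ be a bounded open box, and let $\cF(x,\tau)$ be a definable $C^1$ function on $\mathcal X\times(0,\tau_0)$. Put
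\[
S=\big\{(x,\tau):\ \partial_\tau\cF\ne0,\ \ |\nabla_x\cF|\le\tau^{3/2}|\partial_\tau\cF|\big\}.
\]
There is a finite set of pairs $(c,q)\in(\R\setminus\{0\})\times\mathbb Q$ such that every sequence in $S$ with $\tau\to0$ has a subsequence along which $\partial_\tau\cF\sim c\tau^q$ for one of these pairs.
\end{lem}

\begin{proof}
It suffices to treat the part of $S$ where $\partial_\tau\cF>0$. Its image under the map $(\tau,\partial_\tau\cF)$ is a definable plane set. Over small $\tau$, this image is a finite union of graphs and of bands between two functions $0\le g_1(\tau)<g_2(\tau)\le\infty$. A positive definable function is asymptotic to some $c\tau^q$. So we only need to show that $g_1/g_2\to1$ for every band.

If this fails, there are $q\in\mathbb Q$ and $0<\lambda_1<\lambda_2$ such that the band contains $(\tau,\lambda\tau^q)$ for all $\lambda\in[\lambda_1,\lambda_2]$ and all small $\tau$. Choose a definable map $x(\lambda,\tau)$ with $(x,\tau)\in S$ and $\partial_\tau\cF(x,\tau)=\lambda\tau^q$. By cell decomposition we may shrink $[\lambda_1,\lambda_2]$ and the range of $\tau$ so that $x$ is $C^1$ and each $\partial_\lambda x_j$ has constant sign. Put $\mathcal H(\lambda,\tau)=\cF(x(\lambda,\tau),\tau)$ and $\Phi(\tau)=\mathcal H(\lambda_2,\tau)-\mathcal H(\lambda_1,\tau)$.

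For fixed $\lambda$, the map $x(\lambda,\cdot)$ is bounded and definable, so $\tau\partial_\tau x\to0$. By the definition of $S$, $\partial_\tau\mathcal H\sim\lambda\tau^q$. Thus $\Phi'\sim(\lambda_2-\lambda_1)\tau^q$. On the other hand the functions $x_j$ are bounded and monotone in $\lambda$, so
\[
|\Phi(\tau)|\le\lambda_2\tau^{q+3/2}\sum_j\int_{\lambda_1}^{\lambda_2}|\partial_\lambda x_j|\,d\lambda\le C\tau^{q+3/2}.
\]
The series expansion of $\Phi$ then gives $\Phi'=O(\tau^{q+1/2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the function $\cF$.} By Lemma \ref{radial}, $\fc\cdot d\sigma$ has an analytic primitive on $\Sigma$ near $\sigma_t^*$. Extend it analytically to a function $\tilde S$ on a neighborhood in $\R^n$. On $\Sigma$ we have $\nabla\tilde S-\fc=\lambda\nu$, with $\lambda$ analytic. Extend $\lambda$ as well, and put $S_t=\tilde S+\frac12\lambda\Lambda_0$. Then $\nabla S_t=\fc$ on $\Sigma$.

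With $\sigma_t=A^{-1}(\nu_t+2\one)$, define
\[
E(p,\nu_1,\dots,\nu_N)=\sum_t\big(\sigma_t\cdot\log h(p_t)-S_t(\sigma_t)\big)+\pi\sum_{s,t}(\sigma_s\cdot A\sigma_t)\,G^*(p_s,p_t).
\]
This function is analytic near the limit data. Indeed, in analytic isothermal coordinates, both $G$ off the diagonal and $\gamma_t$ solve $(\Delta_x+\Delta_\eta)\,\cdot=e^{\varphi(x)}+e^{\varphi(\eta)}$. For $\xi$ near $\nu^*$, and for $(\theta,B)$ subject to $\sum_t\theta_t=N$ and $\sum_tB_t=0$, set
\[
\cF_\xi(p,\theta,B,\tau)=E\big(p,(\theta_t\xi+\tau B_t)_t\big)+\frac{2\kappa}\tau\sum_t(1-\theta_t^{-1})+\frac\tau2\sum_t\theta_t^{-1}\la B_t,B_t\ra .
\]

\emph{Step 2: derivatives at the solution.} Take $\xi=\bar\nu$ and the values \eqref{vars}, so that $\theta_t\xi+\tau B_t=\nu_t$. By \eqref{pos}, $\nabla_pE=O(\Psi)$. The differential of $E$ in $\nu_t$ is $\la H_t-\fc(\sigma_t),\cdot\,\ra$. Since $L_t\nu_t=L\bar\nu+\theta_t^{-1}B_t$, \eqref{match} gives
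\[
H_t-\fc(\sigma_t)=X-\theta_t^{-1}B_t+O(\Psi'),\qquad X:=-\bar w-L\bar\nu,
\]
and $X$ does not depend on $t$. So the differential of $\cF_{\bar\nu}$ in $B_t$ is $\tau\la X,\cdot\,\ra+O(\tau\Psi')$. Next, using $\la\theta_t\bar\nu+\tau B_t,\theta_t\bar\nu+\tau B_t\ra=4\kappa$,
\begin{align*}
\partial_{\theta_t}\cF_{\bar\nu}&=\la X,\bar\nu\ra-\frac{\la B_t,\bar\nu\ra}{\theta_t}+\frac{2\kappa}{\tau\theta_t^2}-\frac{\tau\la B_t,B_t\ra}{2\theta_t^2}+O(\Psi')\\
&=\la X,\bar\nu\ra+\frac{\la\bar\nu,\bar\nu\ra}{2\tau}+O(\Psi').
\end{align*}
Terms independent of $t$ disappear along the constraints. Finally, by $\sum_tB_t=0$ and \eqref{Aid},
\[
\partial_\tau\cF_{\bar\nu}=-\frac{2\kappa}{\tau^2}\sum_t(1-\theta_t^{-1})-\frac12\sum_t\theta_t^{-1}\la B_t,B_t\ra+O(\Psi')=-\frac{N\cA}{2\tau^2}+O(\Psi').
\]

If $\kappa=0$, no bubble has $m=4\one$, since its masses would add up to $4\kappa$. Thus $\Psi'=\Psi$, and we take $x=(p,\theta,B)$. If $\kappa\ne0$, we write $\theta_t=1+\tau\ell_t$ and take $x=(p,\ell,B)$. This multiplies the derivatives in $\theta$ by $\tau$, and changes $\partial_\tau$ by $O(\Psi')$.

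In both cases let $\cF(x,\tau)$ be $\cF_{\nu^*}$ in these variables. The vectors $L_t\nu_t+\bar w$ converge to $\fc(\sigma_t^*)-H_t^*$. So for large $k$ the point $x$ lies in a bounded box determined by the limit data, and $\cF$ is definable on this box for small $\tau$. The vector $\xi$ enters only through $E$. Hence replacing $\bar\nu$ by $\nu^*$ changes the first derivatives by $O(|\bar\nu-\nu^*|)$. By \eqref{mass}, \eqref{nt} and \eqref{AB},
\[
|\bar\nu-\nu^*|\le C(|\rho^k-\rho^*|+\Psi)\le C(|\cA|+\Psi).
\]
Since $\Psi'\le L\Psi$, we conclude that
\begin{equation}\label{key}
|\nabla_x\cF|\le C(|\cA|+\Psi),\qquad \tau^2\partial_\tau\cF=-\tfrac N2\cA+O\big(\tau(|\cA|+\Psi)\big).
\end{equation}

\emph{Step 3: the dichotomy.} If $\cA=o(\Psi)$, then (II) holds by \eqref{AB}. Otherwise $\Psi=O(|\cA|)$ along a subsequence. Then \eqref{key} gives $\tau^2\partial_\tau\cF\sim-\frac N2\cA$ and $|\nabla_x\cF|\le C\tau^2|\partial_\tau\cF|$. By Lemma \ref{tame}, along a further subsequence $\cA\sim c\tau^q$, with $(c,q)$ in a finite set that depends only on $\cF$ and the box. We have $q\ge2$ by \eqref{AB}. Since $\Psi$ is exponentially small, (I) follows.

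\emph{Step 4: uniformity for $\kappa\ne0$.} Here $\sigma_t^*$ is determined by $\rho^*$, and one box serves for all limit configurations near $p^*$. So it suffices to know that the critical set of $F$ is a compact set of configurations of distinct points. Suppose instead that the minimal distance tends to $0$ along a sequence of critical points. Rescale around a closest pair by this distance. In the limit we obtain at least two distinct points $z_t\in\R^2$ with $\sum_{s\ne t}(z_t-z_s)/|z_t-z_s|^2=0$ for every $t$. Multiplying by $z_t$ and summing shows that the number of pairs is zero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH2}]
By $(H2)$ and the invertibility of $A$ we have $\kappa>0$. Let $r$ be the Perron eigenvalue of $A$. Its positive eigenvector is also an eigenvector of $A^{-1}$, whose off-diagonal entries are nonnegative. By the Perron--Frobenius theorem, $1/r$ is therefore the largest eigenvalue of $A^{-1}$. A second positive eigenvalue of $A$ would be less than $r$, and would produce a larger eigenvalue of $A^{-1}$. So $\la\cdot,\cdot\ra$ has signature $(1,n-1)$. As $\la\hat\nu,\hat\nu\ra\to4\kappa>0$, the form is uniformly negative definite on $\hat\nu^\perp$. By \eqref{AB} and \eqref{Aexp},
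\[
\Lambda(\rho^k)\le-C^{-1}\mathfrak m^2L^{-2}+C\Psi
\]
along any $N$-bubble subsequence.

Now apply Theorem \ref{main}. In case (I) the inequality forces $c<0$. In case (II) it gives $\mathfrak m\to0$, so $p^*$ is balanced, and \eqref{nt} gives $|\rho^k-\rho^*|=O(\Psi)$. The formula in (II) then follows from Theorem \ref{twoterm}. If $\rho^k\equiv\rho^*$, case (I) is impossible and (II) gives $D(p^*)=0$. If no blowup occurs, the densities $f$ are bounded, and compactness follows from elliptic estimates.
\end{proof}

\section{Examples}

In this section $M=\R^2/\mathbb Z^2$, so $\varphi=0$. We first prove a rough converse of Proposition \ref{reduced}. It is a reduction of Lyapunov--Schmidt type, as in \cite{CLZ1}, but the masses of the bubbles are independent unknowns.

\begin{lem}\label{realize}
Consider data $(h,p_t,\sigma_t,L_t,\bar w)$ such that $\|\log h\|_{C^3}$, $1/\operatorname{dist}(p_s,p_t)$, $L_t/L_s$ and $\bar w+L_t\nu_t$ are bounded, and the $\sigma_t$ stay in a compact subset of $\Sigma$. There are $\vartheta>0$ and, for large $L$, continuous functions $\mathbf e_t,\mathbf e_t',\mathbf e''=O(e^{-\vartheta L})$ of the data with the following property. If
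\begin{gather}
\fc(\sigma_t)-L_t\nu_t=\bar w+H_t+\mathbf e_t,\label{r1}\\
\sum_i\sigma_{it}\Big(\nabla\log h_i(p_t)+2\pi\sum_sm_{is}\nabla_1G^*(p_t,p_s)\Big)=\mathbf e_t'\label{r2}
\end{gather}
for all $t$, then \eqref{sys} has a solution with $\rho=2\pi\sum_t\sigma_t+\mathbf e''$. If $L\to\infty$ and $(h,p_t,\sigma_t)$ converge, these solutions form an $N$-bubble sequence with limit masses $\lim\sigma_t$, heights $L_t+o(1)$ and centers $p_t+O(e^{-L_t})$.
\end{lem}

\begin{proof}
\emph{The inner problem.} Fix $t$. Let $\eps_t=e^{-L_t}$, $U=U^{\sigma_t}$, $\alpha=\nu_0/4$, and $\mathcal M\phi=\sum_i\int e^{U_i}\phi_i\nabla U_i$. By the symmetry of $A$, $\mathcal M$ vanishes on the range of $I-\cK$. It is injective on the span of $\partial_1U,\partial_2U$. By Lemma \ref{kernel} and the Fredholm alternative,
\[
(\phi,\lambda)\mapsto(\phi-\cK\phi-\lambda\cdot\nabla U,\ \mathcal M\phi)
\]
is an isomorphism of $X_\alpha\times\R^2$. Its inverse is uniformly bounded, by continuity in $\sigma_t$. Given $\psi(x)$ in a bounded subset of $C^1(\overline B_{2\delta})$ with $\psi(0)=0$, consider, in the variable $y=x/\eps_t$,
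\[
\phi-\cK\phi-\lambda\cdot\nabla U=A\cG\big(e^U(\chi e^{\psi+\phi}-1-\phi)\big),\qquad \mathcal M\phi=0 .
\]
If $\|\phi\|_\alpha=O(\eps_t^{2\alpha})$, then $\phi=O(\eps_t^\alpha)$ on the support of $\chi$, and $\chi e^{\psi+\phi}-1=O(\eps_t^{2\alpha}[y]^{2\alpha})$. Since $3\alpha<\nu_0$, \eqref{pot} shows that the right side is $O(\eps_t^{2\alpha})$ at $\phi=0$, and has Lipschitz constant $O(\eps_t^{2\alpha})$ in $\phi$ and in $\psi$. The contraction principle gives a solution with $\|\phi\|_\alpha+|\lambda|=O(\eps_t^{2\alpha})$. Its Lipschitz constant in $\psi$ is of the same order.

Put $v(x)=(U+\phi)(x/\eps_t)+2L_t$ and $\mu_t=\chi e^{\psi+v}$. Then
\[
v(x)=\tilde c_t-\frac A{2\pi}\int\log|x-\eta|\,\mu_t\,d\eta+\lambda\cdot\nabla U(x/\eps_t),
\]
where $\tilde c_t=\fc(\sigma_t)-L_t\nu_t+O(L\eps_t^{2\alpha})$. As in Step 4 of the proof of Proposition \ref{reduced},
\[
P_t:=\sum_i\int e^{v_i}\nabla(\chi e^{\psi_i})\,dx=-\eps_t^{-1}\Big(\sum_i\int\mu_{it}(x)\,D^2U_i(x/\eps_t)\,dx\Big)\lambda .
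\]
The matrix in parentheses is close to $-\sum_i\int e^{U_i}\nabla U_i\otimes\nabla U_i$, which is invertible. So $\lambda=0$ if and only if $P_t=0$.

\emph{The outer problem.} Given $\psi_1,\dots,\psi_N$ as above and $\omega\in C^0(M)$ with $|\omega|\le1$, put
\[
w=\bar w+A\int_MG(\cdot,\eta)\Big(\sum_s\mu_s+\omega\Big)d\eta,\qquad \omega'=\Big(1-\sum_t\chi_t\Big)he^w .
\]
Define $\Omega_t$ by \eqref{Omega} with $\omega'$ in place of $\omega$, and let $\psi_t'=\Omega_t-\Omega_t(0)$. For a suitable $\vartheta>0$, the quantities
\[
e^{\bar w},\qquad \int\mu_t-2\pi\sigma_t,\qquad \int|x|^{1/2}\mu_t,\qquad \sup_{\delta/2\le|x|\le2\delta}e^v
\]
are $O(e^{-\vartheta L})$. So is the Lipschitz constant of $\psi_t\mapsto\mu_t$ into $L^1\cap L^\infty(|x|\ge\delta/2)$. Hence $\omega'=O(e^{-\vartheta L})$, and $\Omega_t=\Omega_t^0+O(e^{-\vartheta L})$ in $C^{1,1/2}$. It follows that $(\psi,\omega)\mapsto(\psi',\omega')$ is a contraction of a fixed bounded set when $L$ is large. Its fixed point depends continuously on the data.

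At this fixed point, the equations $\tilde c_t=\bar w+\Omega_t(0)$ and $P_t=0$ have the form \eqref{r1} and \eqref{r2}. If they hold, then $\mu_t=\chi_the^w$, so $w=\bar w+A\int G(\cdot,\eta)he^w\,d\eta$. Thus $u=w-\bar w$ solves \eqref{sys} with $\rho=\int(\sum_t\mu_t+\omega)$. The last assertion follows from the bound on $\phi$ and elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{Reduction to one equation.} Let $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $\kappa=2$. Write $\nu^*=(\nu',\nu'')$, where $\nu'\nu''=4$. By (E1), $\Sigma$ is parametrized by $\nu(\xi)=(\nu'e^\xi,\nu''e^{-\xi})$. The vector $\zeta=A^{-1}\dot\nu(0)$ satisfies $\zeta\cdot\nu^*=0$ and $\zeta\cdot\dot\nu(0)=-8$. Since $\sigma^*\cdot\nu^*>0$, we may prescribe $h$ by prescribing
\[
\mathfrak a=\sigma^*\cdot\log h,\qquad \mathfrak b=\zeta\cdot\log h .
\]
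We look for $\rho$ on the line $\mathcal L=\{\rho:A\rho/(4\pi)-2\one\in\R\nu^*\}$. Its direction $A^{-1}\nu^*$ has positive entries.

Write $p_1=(x,z_1)$ and $p_2=(\frac12+z_2,\frac12+z_3)$. Take
\[
\mathfrak a=\mathfrak a_1(x)+Kz_1^2,\quad \mathfrak b=\mathfrak b_1(x)\ \text{ near }(0,0);\qquad \mathfrak a=K(z_2^2+z_3^2),\quad \mathfrak b=0\ \text{ near }(\tfrac12,\tfrac12).
\]
Since $G$ is even, $\nabla G$ vanishes at the half period. So for large $K$ the equation $\partial_zF=0$ defines an analytic function $z=Y(x)$ with $Y(0)=0$, independent of $\mathfrak a_1$. We choose $\mathfrak a_1$ so that $F(x,Y(x))$ equals a function $\Phi(x)$ to be prescribed. In case (a) we then replace $\mathfrak a$ and $\mathfrak b$ by trigonometric polynomials with the same Taylor polynomials of a large order $j_0$ at the two points. This adds errors $O(|(x,z)|^{j_0})$ to the equations. These errors are absent in case (b).

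In Lemma \ref{realize}, take a large $T$ and
\[
\nu_{1,2}=\nu(\xi_0\pm\xi),\qquad L_{1,2}=T\pm l,\qquad \bar w=\fc(\sigma_1)-L_1\nu_1-H_1+\varpi,
\]
with $\varpi,T\xi_0,l,T\xi$ in fixed intervals and $z$ in a small fixed ball. The equations to be solved are as follows.
\begin{itemize}
\item Equation \eqref{r1} for $t=1$ reads $\varpi=O(e^{-\vartheta T})$.
\item As $\nu_1+\nu_2=2\cosh\xi\,\nu(\xi_0)$, the condition $\rho\in\mathcal L$ reads $\xi_0=O(e^{-\vartheta T})$.
\item The difference of the two equations \eqref{r1} reads
\[
2l\cosh\xi\,\nu(\xi_0)+2T\sinh\xi\,\dot\nu(\xi_0)=\log h(p_2)-\log h(p_1)+O(|\xi|+e^{-\vartheta T}),
\]
which we solve for $(l,T\xi)$.
\item Equations \eqref{r2} read
\[
\nabla F(p)+\xi\,\nabla_p\big(\mathfrak b(p_1)-\mathfrak b(p_2)\big)=O(\xi^2+|\xi_0|+e^{-\vartheta T}).
\]
We solve their $z$ components for $z$, by inverting $z\mapsto\partial_zF$.
\end{itemize}
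Thus all equations except the $x$ component of the last one take the form of a fixed point equation for $(\varpi,T\xi_0,l,T\xi,z)$. If the intervals for $l$ and $T\xi$ are long enough, $x$ is small and $T$ is large, the corresponding continuous map takes values in the chosen ranges. When these equations hold, $z=Y(x)+O(\xi^2+E_0)$, where $E_0=e^{-\vartheta T}+|x|^{j_0}$ in (a) and $E_0=e^{-\vartheta T}$ in (b). Moreover
\begin{equation}\label{xi}
\xi=\frac{\mathfrak b_1(x)}{16T}\big(1+O(T^{-1})\big)+O(E_0),\qquad \Lambda(\rho)=-8\sinh^2\xi+O(e^{-\vartheta T}),
\end{equation}
and the remaining equation is $\mathcal N=0$, where
\begin{equation}\label{last}
\mathcal N=\Phi'(x)+\xi\,\mathfrak b_1'(x)+O(\xi^2+E_0).
\end{equation}
Suppose that the right side of \eqref{last} has opposite signs at the two ends of an interval $I$. Adjoin the map sending $x$ to the point of $I$ nearest to $x\pm\mathcal N$, with the sign chosen so that $\pm\mathcal N$ points into $I$ at its ends. Brouwer's theorem gives a fixed point. There $x$ is interior to $I$, so $\mathcal N=0$. We obtain a solution of \eqref{sys} with $\rho\in\mathcal L$ and $L=T+o(1)$.

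\emph{Proof of {\rm(a)}.} For $q=2$ take $\Phi=x^2$, $\mathfrak b_1=1$ and $I=[-1/T,1/T]$. Then $\mathcal N=2x+O(T^{-2})$, and \eqref{xi} gives $\Lambda\sim-1/(32T^2)$. For $q=2+j/j'$ with positive integers $j,j'$, take
\[
\mathfrak b_1=x^j,\qquad \Phi'=-\tfrac j{16}x^{2j-1+2j'},\qquad I=[x_T/2,2x_T],\qquad x_T=T^{-1/(2j')},
\]
and $j_0>2j+2j'$. Then
\[
\mathcal N=\tfrac j{16}x^{2j-1}\big(T^{-1}-x^{2j'}+o(T^{-1})\big).
\]
So there is a solution, and it has $x\sim x_T$. By \eqref{xi}, $\Lambda\sim-\frac1{32}T^{-q}$.

\emph{Proof of {\rm(b)}.} We may assume $\nu'<2$. Let $\beta$ be a smooth cutoff, equal to $1$ on $[0.9,1.1]$ and supported in $[0.8,1.2]$. Put $T_j=2^{2j^2}$ and
\[
\Phi(x)=\sum_{j\ge 1}2^{-j^2}\beta(2^jx)(x-2^{-j})^2,\qquad \mathfrak b_1(x)=\sum_{j\ge1}e^{-T_j}\beta(2^jx).
\]
Both functions are smooth. The configuration $p^*=((0,0),(\frac12,\frac12))$ is balanced, because $\zeta\cdot(Z_1^*-Z_2^*)=\mathfrak b_1(0)=0$.

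To make $D(p^*)$ positive, multiply $h_1$ by a smooth factor with values in $(0,1]$, equal to $1$ within distance $r$ of the two points and very small beyond distance $2r$. Then $\lim_{s\to0}J_1^*(s,s)\le-C^{-1}r^{-\nu'}+Cr^{2-\nu'}$. For small $r$ this is negative, so $D(p^*)>0$.

For large $j$ and $T\ge T_j$, \eqref{last} changes sign on $I_j=2^{-j}[0.95,1.05]$, so we obtain solutions. Along any sequence of them with $j\to\infty$, we have $p\to p^*$ and $L|\rho-\rho^*|\to0$. Since $\hat\nu$ is parallel to $\nu^*$, and $\mathfrak b$ is locally constant near the centers,
\[
\Pi(Z_1-Z_2)=-\tfrac18e^{-T_j}A\zeta .
\]
Theorem \ref{twoterm} now gives
\[
\Lambda(\rho)=-(1+o(1))\frac{e^{-2T_j}}{32T^2}+(D(p^*)+o(1))e^{-\nu'T}.
\]
The choice $T=T_j^2$ yields the first sequence. The formula also shows that, for large $j$, each of these solutions has $\Lambda>0$ if $T=T_j$, and $\Lambda<0$ if $T=T_j^2$. Now treat $T\in[T_j,T_j^2]$ as one more unknown, and adjoin the map sending $T$ to the point of this interval nearest to $T+\Lambda(\rho)$. A fixed point gives a solution of \eqref{sys}. By the signs just found, $T$ is not an endpoint. Hence $\Lambda(\rho)=0$, which on $\mathcal L$ near $\rho^*$ means $\rho=\rho^*$. This yields the second sequence.

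\emph{Proof of {\rm(c)}.} Here $\Lambda_0(\sigma)=(\sigma_1+\sigma_2)(4-2\sigma_1-4\sigma_2)$, in terms of the components of $\sigma$. By (E1), $\Sigma=\{(2-2s,s):0<s<1\}$, and $\nu=(2-s)(1,2)$. Fix two points $p_1\ne p_2$ and two values $s_1\ne s_2$. Take $L_t=T/(2-s_t)$ and $\bar w=-T(1,2)$, so that $\bar w+L_t\nu_t=0$. Let
\[
\log h_i=\sum_t\chi_t(x)\big(\mathbf a_{it}+\mathbf b_t\cdot(x-p_t)\big).
\]
Then \eqref{r1} and \eqref{r2} say that $(\mathbf a,\mathbf b)$ equals a constant plus a continuous function of size $O(e^{-\vartheta L})$. Brouwer's theorem solves these equations for every large $T$. The resulting functions $h$ converge in $C^\infty$, and $L_1/L_2\to(2-s_2)/(2-s_1)\ne1$.
\end{proof}

\end{document}
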